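\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Levi monoids]{A short proof of the structure theorem for Levi monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Wallis proved that the equidivisible monoids with a length function, other than groups, are exactly the tensor monoids of bimodules over groups.
We give a short, self-contained proof.
It rests on one observation: equidivisibility need only be tested on equations $xa = yb$ in which $x$ and $y$ are atoms, and there it is the defining relation of a tensor product of two factors.
No ideal theory is used, the length function is never normalized, and complete factorizations into atoms are never compared.
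We then recover the description of irreducible Levi monoids and the embedding of irreducible Rees monoids in HNN extensions.
The embedding is obtained by extending left translations to permutations, and requires no normal form theorem.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Levi \cite{Levi,Lallement} says that an equidivisible monoid with a length function and no non-trivial units is free.
Monoids of the same kind that do have units arise from self-similar group actions \cite{Lawson,N}, and Lawson and Wallis \cite{LW} determined the structure of all of them, under the name of Levi monoids.
Their main theorem \cite[Theorem~2.16]{LW} makes three assertions:
\begin{enumerate}
\item Each bimodule over a group gives rise to a Levi monoid, its tensor monoid.
\item The tensor monoid is universal for morphisms from the bimodule to monoids.
\item Each Levi monoid is the tensor monoid of its bimodule of atoms.
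\end{enumerate}
The purpose of this paper is to simplify the proof.

The argument in \cite{LW} has three stages.
First, Green's relations and chains of principal right ideals are used to build a new length function, called normalized, in which all atoms have length one.
Second, any two factorizations of an element into atoms are shown to be interleaved by a sequence of units.
Third, this is matched with a criterion for the equality of $n$-fold tensors.
The version for categories \cite{LW2} builds normalization into the definitions and keeps the other two stages; Li \cite[Proposition~2.8]{Li} had characterized finite free EI categories by a similar unique factorization property.
Later, Lawson and Vdovina \cite[Theorem~3.3]{LV} showed that, for a normalized length function, equidivisibility is equivalent to a weak factorization property: an element can be cut at any prescribed length, uniquely up to a unit.
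Bannon and Vdovina \cite[Proposition~3.1]{BV} express that property through tensor products.
These two results give another route to the theorem, but it still starts from normalization.

We shall cut an element in one place only, after its first atom.
The uniqueness of this cut, condition (A) below, can be stated without reference to length.
It is immediate in a Levi monoid and true by definition in a tensor monoid, and two short inductions then replace all three stages.
The proof consists of Lemma~\ref{le:atoms}, the construction of the tensor monoid, and Theorem~\ref{the:main}, and it quotes no other result.
Normalization becomes a corollary.

The rest of the paper derives the remaining results announced in the abstract of \cite{LW}.
Here the saving is in the embedding of Rees monoids in groups, which is proved in \cite{LW} from normal forms for these monoids, for HNN extensions and for amalgamated free products.
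We use none of them.\\

\noindent
{\bf Acknowledgements }
Apart from Lemma~\ref{le:atoms}(3) and Remark~\ref{re:atomic}, the results below are those of \cite{LW}, whose numbering we quote from the arXiv version.
Removing one atom at a time is the idea of the classical proof of Levi's theorem.
The deduction of (A) from equidivisibility is the opening step of \cite[Lemma~2.11]{LW}, and for normalized lengths (A) is a special case of the property studied in \cite{LV}.
What we add is that (A) alone carries both directions of the theorem.
Treating a bimodule as a $(G \times G)$-set is standard \cite[Chapter~2]{Bouc}.
Section~3 adapts a device usually attributed to P.~Hall, see \cite{Neumann}: isomorphic groups that act freely on a set, with equally many orbits, are conjugate in its symmetric group.
More general embedding theorems for monoids are due to Doss \cite{Doss}, Cohn \cite{Cohn} and von Karger; for the last two, see \cite[Remark~5.1]{LW}.

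\section{Levi monoids}

Let $S$ be a monoid with group of units $G$.
A homomorphism $\lambda \colon S \rightarrow (\mathbb{N},+)$ is a {\em length function} if $\lambda^{-1}(0) = G$.
An {\em atom} is a non-unit that is not a product of two non-units.
We call $S$ {\em equidivisible} if, whenever $ab = cd$, either
$$a = cu,\ d = ub \ \mbox{ for some } u \in S,
\qquad \mbox{or} \qquad
c = av,\ b = vd \ \mbox{ for some } v \in S.$$
A {\em Levi monoid} is an equidivisible monoid that has a length function and is not a group.
Its atoms are not required to have length one.

\subsection{The first atom}

We shall work with the following condition on $S$.
\begin{description}
\item[{\rm (A)}] If $xa = yb$, where $x$ and $y$ are atoms, then $y = xg$ and $a = gb$ for some $g \in G$.
\end{description}

\begin{lemma}\label{le:atoms}
Let $S$ be a monoid with a length function $\lambda$ and group of units $G$.
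\begin{enumerate}
\item If $x$ is an atom and $g,h \in G$, then $gxh$ is an atom.
\item Each non-unit $s$ has the form $xa$, where $x$ is an atom and $\lambda(a) < \lambda(s)$.
Hence the units and atoms generate $S$.
\item $S$ is equidivisible if and only if it satisfies {\rm (A)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $gxh$ is a non-unit.
If $gxh = bc$ then $x = (g^{-1}b)(ch^{-1})$, so $b$ or $c$ is a unit.

(2) Among the factorizations $s = xa$ with $x$ a non-unit, choose one with $\lambda(x)$ least.
Then $x$ is an atom, and $\lambda(a) = \lambda(s) - \lambda(x) < \lambda(s)$.

(3) Let $S$ be equidivisible and let $xa = yb$ with $x$ and $y$ atoms.
Then either $x = yu$ and $b = ua$, or $y = xv$ and $a = vb$.
By the definition of an atom, $u$ is a unit in the first case and $v$ is a unit in the second.
Take $g = u^{-1}$ or $g = v$ accordingly.

Conversely, assume (A), let $ab = cd$, and use induction on $\lambda(a)$.
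If $a$ is a unit take $v = a^{-1}c$, and if $c$ is a unit take $u = c^{-1}a$.
Otherwise write $a = xa'$ and $c = yc'$ as in (2).
By (A), there is a unit $g$ with $y = xg$ and $a'b = (gc')d$.
By induction, either $a' = gc'u$ and $d = ub$, or $gc' = a'v$ and $b = vd$.
Multiplying on the left by $x$ gives $a = cu$ in the first case and $c = av$ in the second.
\end{proof}

\subsection{Tensor monoids}

A {\em bimodule} over a group $G$ is a non-empty set $X$ with commuting left and right $G$-actions.
By Lemma~\ref{le:atoms}, the atoms of a Levi monoid form a bimodule over its group of units.
Any monoid is also a bimodule over its own group of units.
A {\em morphism} from a $G$-bimodule $X$ to an $H$-bimodule $Y$ consists of a homomorphism $\alpha \colon G \rightarrow H$ and a map $\beta \colon X \rightarrow Y$ with $\beta(gxh) = \alpha(g)\beta(x)\alpha(h)$ for all $g,h \in G$ and $x \in X$.

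If $X$ is a $G$-bimodule and $Y$ is a left $G$-set, then $X \otimes Y$ is the set of orbits of $X \times Y$ under the action $(x,a)g = (xg,g^{-1}a)$.
Thus
\begin{equation}\label{eq:tensor}
x \otimes a = y \otimes b
\quad \Longleftrightarrow \quad
y = xg \mbox{ and } a = gb \mbox{ for some } g \in G.
\end{equation}
It is again a left $G$-set, with $g(x \otimes a) = gx \otimes a$.
Put
$$T_{0} = G, \qquad T_{n+1} = X \otimes T_{n}, \qquad \mathsf{T}(X) = \bigsqcup_{n \geq 0} T_{n},$$
and write $|a| = n$ for $a \in T_{n}$.
Define $ab \in T_{|a|+|b|}$ by recursion on the first factor: elements of $G$ multiply by their left action, and
$$(x \otimes a)b = x \otimes ab.$$
At each stage of the recursion the formula shows that $(ga)b = g(ab)$, and by \eqref{eq:tensor} this makes the next stage well defined.
The laws $(ab)c = a(bc)$ and $1a = a = a1$ hold for $a \in G$ and pass from $a$ to $x \otimes a$.
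Hence $\mathsf{T}(X)$ is a monoid, the {\em tensor monoid} of $X$.
We identify $T_{1}$ with $X$ by the bimodule isomorphism $x \otimes g \mapsto xg$.
Then $x \otimes a$ is just the product $xa$.

\begin{remark}
{\em This is the monoid of \cite{LW}: the set $T_{n}$ is the tensor power $X^{\otimes n}$ bracketed from the right, the product of tensors is their concatenation, and units act on the first or last factor.}
\end{remark}

We can now prove the main theorem.

\begin{theorem}[Lawson--Wallis]\label{the:main}\mbox{}
\begin{enumerate}
\item For each $G$-bimodule $X$, the monoid $\mathsf{T}(X)$ is a Levi monoid, its group of units is $G$ and its bimodule of atoms is $X$.
\item For each morphism $(\alpha,\beta)$ from a $G$-bimodule $X$ to a monoid $S$, exactly one monoid homomorphism $\theta \colon \mathsf{T}(X) \rightarrow S$ extends both $\alpha$ and $\beta$.
\item If $S$ is a Levi monoid with bimodule of atoms $X$, then $S \cong \mathsf{T}(X)$.
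\end{enumerate}
\end{theorem}
\begin{proof}
(1) The homomorphism $a \mapsto |a|$ vanishes exactly on the group $G$.
So $G$ is the group of units and we have a length function.
The elements of $X = T_{1}$ are atoms, whereas any longer element $xa$ is a product of two non-units.
Condition (A) is now \eqref{eq:tensor}, and so $\mathsf{T}(X)$ is equidivisible by Lemma~\ref{le:atoms}(3).

(2) We are forced to put $\theta(g) = \alpha(g)$ and $\theta(x \otimes a) = \beta(x)\theta(a)$.
At each stage of this recursion the formula shows that $\theta(ga) = \alpha(g)\theta(a)$.
Hence $\beta(xg)\theta(a) = \beta(x)\theta(ga)$, and the next stage is well defined.
The law $\theta(ab) = \theta(a)\theta(b)$ holds for $a \in G$ and passes from $a$ to $x \otimes a$.

(3) Let $G$ be the group of units of $S$, and let $\theta \colon \mathsf{T}(X) \rightarrow S$ extend the inclusions of $G$ and $X$.
It is surjective by Lemma~\ref{le:atoms}(2).
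Suppose that $\theta(p) = \theta(q)$.
We show that $p = q$ by induction on $|p|$.
An element $\theta(x \otimes a) = x\theta(a)$ has positive length in $S$, so if one of $p$ and $q$ lies in $G$ then both do, and $p = q$.
Otherwise $p = x \otimes a$ and $q = y \otimes b$, where $x\theta(a) = y\theta(b)$.
By (A), there is a unit $g$ with $y = xg$ and $\theta(a) = g\theta(b) = \theta(gb)$.
By induction $a = gb$, and so $p = q$ by \eqref{eq:tensor}.
\end{proof}

Everything that follows is a consequence of this theorem.

\begin{corollary}\label{cor:main}
Let $S$ be a Levi monoid with group of units $G$ and set of atoms $X$.
\begin{enumerate}
\item Exactly one length function on $S$ takes the value $1$ precisely on $X$.
\item $S$ is left cancellative if and only if the right action of $G$ on $X$ is free, and dually.
\end{enumerate}
Moreover, $\mathsf{T}$ is an equivalence from the category of bimodules to the category of Levi monoids and homomorphisms that preserve atoms.
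\end{corollary}
\begin{proof}
(1) Transport $a \mapsto |a|$ from $\mathsf{T}(X)$.
Uniqueness holds because $G \cup X$ generates $S$.

(2) If $S$ is left cancellative then $xg = x$ gives $g = 1$.
For the converse it suffices to cancel an atom $x$.
If $xa = xb$ then (A) gives $x = xg$ and $a = gb$, so $g = 1$ and $a = b$.

Finally, $\mathsf{T}$ is a full and faithful functor by parts (1) and (2) of the theorem, and is essentially surjective by part (3).
\end{proof}

\begin{remark}\label{re:atomic}
{\em In proving Theorem~\ref{the:main}(3), we needed the length function of $S$ for two facts only: that units and atoms generate $S$, and that no atom has a right inverse.
The second is true in every monoid; compare \cite[Section~2]{FT}.
Indeed, if $x$ is an atom and $xt = 1$, then $x = x(tx)$ makes $tx$ a unit, so $x$ also has a left inverse, which is absurd.
Thus an equidivisible monoid that is generated by its units and atoms, and is not a group, is already a Levi monoid.}
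\end{remark}

\subsection{The structure of irreducible Levi monoids}

A Levi monoid is a {\em left Rees monoid} if it is left cancellative, a {\em Rees monoid} if it is cancellative, and {\em irreducible} if its set of atoms has the form $GxG$.
A {\em divisor} of $G$ is a quotient of a subgroup.
A {\em partial endomorphism} of $G$ is a homomorphism from one subgroup onto another, and a {\em partial automorphism} is an injective one.

A $G$-bimodule is the same thing as a non-empty $(G \times G)$-set, through $(g,h) \cdot x = gxh^{-1}$.
Given a Levi monoid $S$ with group of units $G$, choose representatives $x_{i}$, for $i \in I$, of the orbits of atoms.
Their stabilizers are
$$\gamma_{i} = \{ (h,k) \in G \times G \colon hx_{i} = x_{i}k \}.$$
In the presentations below, the relations of $G$ are always included, and its identity is the identity of the monoid.

\begin{proposition}\label{prop:presentation}
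With this notation, there is an isomorphism
$$S \cong \mbox{\rm Mon}\langle G,\ t_{i}\ (i \in I) \colon ht_{i} = t_{i}k \mbox{ for } i \in I,\ (h,k) \in \gamma_{i} \rangle$$
that fixes $G$ and takes $x_{i}$ to $t_{i}$.
Every non-empty family of subgroups of $G \times G$ occurs as the family $(\gamma_{i})$ of some Levi monoid.
\end{proposition}
\begin{proof}
Let $P$ be the monoid presented.
Its relations say that $\gamma_{i}$ fixes $t_{i}$, so $gx_{i}h^{-1} \mapsto gt_{i}h^{-1}$ is a well-defined morphism from the bimodule of atoms to $P$.
By Theorem~\ref{the:main}, it extends to a homomorphism $S \rightarrow P$.
The relations hold in $S$, so there is also a homomorphism $P \rightarrow S$ with $g \mapsto g$ and $t_{i} \mapsto x_{i}$.
The two are mutually inverse on generators.
For the last assertion, take the tensor monoid of $\bigsqcup_{i} (G \times G)/\gamma_{i}$.
\end{proof}

\begin{theorem}\label{the:irreducible}
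Let $S$ be a Levi monoid, with $G$ and $\gamma_{i}$ as above.
\begin{enumerate}
\item $S$ is a left Rees monoid if and only if each $\gamma_{i}$ is the graph of a partial endomorphism, and a Rees monoid if and only if each $\gamma_{i}$ is the graph of a partial automorphism.
\item If $S$ is irreducible, then it is determined by $G$ and an isomorphism between two divisors of $G$.
For a left Rees monoid this amounts to a partial endomorphism of $G$, and for a Rees monoid to a partial automorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Corollary~\ref{cor:main}, $S$ is left cancellative exactly when $1 \times G$ acts freely on the atoms.
As this subgroup is normal, the condition is that it meet each $\gamma_{i}$ trivially; that is, that each $\gamma_{i}$ be the graph of a function.
Such a function is a homomorphism because its graph is a subgroup.
Dually, $S$ is right cancellative exactly when $G \times 1$ meets each $\gamma_{i}$ trivially, which for the graph of a homomorphism means injectivity.

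(2) By Proposition~\ref{prop:presentation}, $S$ is determined by a single subgroup $\gamma$ of $G \times G$.
We recall the argument of Goursat's lemma.
Let $H$ and $K$ be the projections of $\gamma$, with normal subgroups $M = \{h \colon (h,1) \in \gamma\}$ and $N = \{k \colon (1,k) \in \gamma\}$.
The surjections $\gamma \rightarrow H/M$ and $\gamma \rightarrow K/N$ both have kernel $M \times N$.
They therefore induce an isomorphism $\psi \colon H/M \rightarrow K/N$, and $\gamma = \{(h,k) \in H \times K \colon \psi(hM) = kN\}$.
The last sentence follows from (1).
\end{proof}

\section{Universal groups}

The {\em universal group} $U(S)$ of a monoid $S$ is the group through which every homomorphism from $S$ to a group factors uniquely.
A monoid presentation of $S$ is a group presentation of $U(S)$, since the two define the same homomorphisms into any group.
If $S$ embeds in some group, then $S \rightarrow U(S)$ is injective.
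It is therefore enough to make a Rees monoid act faithfully by permutations, and we do this by enlarging the set on which it acts by left translations.

\begin{proposition}\label{prop:embedding}
Every Rees monoid $S$ embeds in a symmetric group.
\end{proposition}
\begin{proof}
The cardinal $\kappa$ of $S$ is infinite, because the powers of an atom have different lengths.
Let the group of units $G$ act on
$$\Omega = S \sqcup (G \times S)$$
by left multiplication on $S$ and on the first coordinate of $G \times S$.
The action is free, since $S$ is right cancellative.
For a subgroup $L \leq G$, every $L$-invariant subset of $\Omega$ containing $G \times S$ has exactly $\kappa$ orbits: there are at least $\kappa$ in $G \times S$, and $\Omega$ has only $\kappa$ points.

Fix $i \in I$.
By Theorem~\ref{the:irreducible}, $\gamma_{i}$ is the graph of an isomorphism $\phi \colon H \rightarrow K$, and $hx_{i} = x_{i}\phi(h)$ for $h \in H$.
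In particular, $x_{i}S$ is $H$-invariant.
Choose representatives $(p_{j})_{j \in \kappa}$ of the $K$-orbits in $\Omega \setminus S$, and $(q_{j})_{j \in \kappa}$ of the $H$-orbits in $\Omega \setminus x_{i}S$.
Define
$$\tau_{i}(s) = x_{i}s \quad (s \in S),
\qquad
\tau_{i}(\phi(h)p_{j}) = hq_{j} \quad (h \in H,\ j \in \kappa).$$
The first formula is a bijection $S \rightarrow x_{i}S$ by left cancellation.
The second is a bijection $\Omega \setminus S \rightarrow \Omega \setminus x_{i}S$ by freeness.
Thus $\tau_{i}$ is a permutation of $\Omega$, and both formulas give $h\tau_{i}(\omega) = \tau_{i}(\phi(h)\omega)$ for $h \in H$.

By Proposition~\ref{prop:presentation}, the action of $G$ extends to a homomorphism $\rho \colon S \rightarrow \mbox{\rm Sym}(\Omega)$ with $\rho(x_{i}) = \tau_{i}$ for all $i$.
Each generator of $S$, and hence each element, acts on the subset $S$ of $\Omega$ by left multiplication.
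So $\rho(s)(1) = s$, and $\rho$ is injective.
\end{proof}

\begin{theorem}\mbox{}
\begin{enumerate}
\item A Levi monoid embeds in its universal group if and only if it is cancellative.
\item Let $S$ be an irreducible Rees monoid with group of units $G$ and partial automorphism $\phi \colon H \rightarrow K$.
Then $U(S)$ is the HNN extension
$$\mbox{\rm Grp}\langle G,t \colon ht = t\phi(h) \mbox{ for } h \in H \rangle,$$
and $S$ is isomorphic to the submonoid generated by $G$ and $t$.
\item Every HNN extension with one stable letter is the universal group of an irreducible Rees monoid.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Submonoids of groups are cancellative, and the converse follows from Proposition~\ref{prop:embedding}.

(2) Read the presentation in Proposition~\ref{prop:presentation} as a group presentation, and apply (1).

(3) Given a partial automorphism $\phi$ of $G$, Proposition~\ref{prop:presentation} provides an irreducible Levi monoid whose subgroup $\gamma$ is the graph of $\phi$.
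It is a Rees monoid by Theorem~\ref{the:irreducible}, and (2) applies.
\end{proof}

\end{document}
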